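\documentclass[preprint,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\cE}{\mathcal E}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Roton instability versus pair breaking of superfluid Fermi gases in optical lattices: dependence on dimension and flow direction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine analytically when the superflow of a lattice Fermi gas is destabilized by a collective mode before Cooper pairs break. We treat the attractive Hubbard model at zero temperature in the generalized random-phase approximation and control the fluctuations at all wave vectors. In one and two dimensions we prove that the critical velocity $v_{\rm c}$ is strictly smaller than the pair-breaking velocity $v_{\rm pb}$ for every interaction strength, filling, and flow direction. We also find the width of this window at weak coupling. In one dimension, $1-v_{\rm c}/v_{\rm pb}\simeq 9U^2/(128J^2\sin^2k_{\rm F})$. In two dimensions the width is exponentially small in $1/|U|$, and we give the exponent in closed form. In three dimensions, contrary to an earlier numerical conclusion, we prove that $v_{\rm c}=v_{\rm pb}$ at weak coupling away from half filling, unless the flow is along a lattice axis. For flow along an axis with $|\mu|<4J$, the collective mode comes first at every coupling.
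\end{abstract}

\maketitle

\section{Introduction}

Ultracold Fermi gases allow one to follow a superfluid from the Bardeen-Cooper-Schrieffer (BCS) regime to a Bose-Einstein condensate (BEC) of pairs. Their critical velocity has been measured across this crossover with a moving optical lattice~\cite{Miller}. In a uniform three-dimensional (3D) gas, the Landau criterion is set by pair breaking on the BCS side and by phonons on the BEC side~\cite{Combescot,Yamamura}.

A deep lattice adds a third mechanism. Yunomae {\it et al.}~\cite{Yunomae} evaluated the generalized random-phase approximation (GRPA)~\cite{Cote} numerically for the attractive Hubbard model at selected fillings. They found that a rotonlike minimum of the collective mode reaches zero energy before pairs break. They concluded that, apart from the dilute limit, this holds at all couplings in 1D, 2D, and 3D. Ganesh {\it et al.}~\cite{Ganesh}, extending a strong-coupling analysis~\cite{Burkov}, computed GRPA stability diagrams for flow along an axis of the square and cubic lattices. They found that depairing comes first in part of the parameter space. They also found an incommensurate instability at intermediate coupling, which they explained as a pairing of Bogoliubov quasiparticles. The two pictures differ on the BCS side, where the exponentially small gap makes a numerical decision difficult.

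For a gas at rest, Van Loon and S\'a de Melo~\cite{VanLoon} showed that the collective mode of the uniform 2D gas avoids the two-quasiparticle continuum. They related this to the fact that any weak attraction binds in low dimensions~\cite{Simon}. To our knowledge, earlier work gives neither the distance between the two velocities at weak coupling nor a proof of stability up to pair breaking on a lattice. Both require control of all wave vectors as the quasiparticle gap closes.

In this paper, we settle these questions within the GRPA. The binding mechanism of Refs.~\cite{Ganesh,VanLoon,Simon} extends the conclusion of Ref.~\cite{Yunomae} to all parameters in 1D and 2D. Our main work is a set of bounds that are uniform in the wave vector. They give the asymptotic critical velocity in 1D and 2D, and they show that the conclusion fails in 3D.

The paper proceeds as follows. Section~\ref{formalism} reduces the stability problem to a $3\times3$ matrix. Section~\ref{results} states and proves the results, and Sec.~\ref{conclusion} summarizes them. Two auxiliary estimates are derived in the Appendices.

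\section{Model and formalism}
\label{formalism}

\subsection{Current-carrying state}

We consider the Hubbard model on the $D$-dimensional hypercubic lattice,
\begin{equation}
H=-J\sum_{\langle i,j\rangle,\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm H.c.})+U\sum_j n_{j\uparrow}n_{j\downarrow},\qquad U=-g<0,
\end{equation}
with equal spin populations and filling $0<n<2$. We set $\hbar$ and the lattice constant to one, and $J=1$ except in the statements of results. Integrals $\int_k$ and volumes are taken over the Brillouin zone with total measure one.

The pairs carry quasimomentum $2\bm\phi$, where $\bm\phi=m\bm v=s\bm e$ and $\bm e$ is a unit vector. By symmetry we take $e_\nu\ge0$, and we let $0\le s\le s_{\max}=\pi/(2\max_\nu e_\nu)$. In the gauge where the gap $\Delta>0$ is uniform, the mean-field Hamiltonian for the Nambu spinor $\Psi$ is $\eta_{\bm k}+\xi_{\bm k}\sigma_3+\Delta\sigma_1$, with
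\begin{equation}
\xi_{\bm k}=-2\sum_\nu\cos\phi_\nu\cos k_\nu-\mu,\qquad
\eta_{\bm k}=2\sum_\nu\sin\phi_\nu\sin k_\nu .
\end{equation}
Here $\mu$ includes the Hartree shift and is measured from the band center. We write $\xi_{\bm k}=\cE_{\bm k}\cos\theta_{\bm k}$ and $\Delta=\cE_{\bm k}\sin\theta_{\bm k}$, with $0<\theta_{\bm k}<\pi$. The quasiparticle energy and its minimum are
\begin{equation}
E_{\bm k}=\cE_{\bm k}+\eta_{\bm k},\qquad E_{\rm g}(s)=\min_{\bm k}E_{\bm k}.
\end{equation}
Before pairs break, the gap and number equations read
\begin{equation}
\frac1g=\int_k\frac1{2\cE_{\bm k}},\qquad 1-n=\int_k\frac{\xi_{\bm k}}{\cE_{\bm k}}.
\label{gap}
\end{equation}
They have a unique solution, which is smooth in $s$ (Appendix~\ref{appA}). We define $s_{\rm pb}=mv_{\rm pb}$ as the first zero of $E_{\rm g}$. If there is none, as at strong coupling, we put $s_{\rm pb}=s_{\max}$.

\subsection{Stability matrix}

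The GRPA is the linearized time-dependent Hartree-Fock-Bogoliubov theory. Its modes have real, positive energies as long as the second variation of the mean-field energy is positive~\cite{Thouless}.

Up to one-body terms, the interaction energy is $-g\sum_j|\bm T_j|^2$ plus a positive term quadratic in the spin density, where $\bm T_j=\langle\Psi_j^\dagger\bm\sigma\Psi_j\rangle/2$. Singlet and triplet fluctuations decouple. The triplet ones feel only a repulsion and are stable for $E_{\rm g}>0$. Let $z_{\bm k'\bm k}$ be the amplitude for a transition from the lower Nambu band at $\bm k$ to the upper band at $\bm k'$. The second variation in the singlet sector is
\begin{equation}
\sum_{\bm k,\bm k'}(E_{\bm k'}+E_{-\bm k})|z_{\bm k'\bm k}|^2-g\sum_j|\delta\bm T_j|^2 .
\label{second}
\end{equation}
We use $-g|\delta\bm T|^2=\min_{\bm h}(|\bm h|^2/g+2\bm h\cdot\delta\bm T)$ and minimize over $z$ first. What remains is $\sum_j|\bm h_j|^2/g$ plus the second-order energy shift due to $\sum_j\Psi_j^\dagger\bm h_j\cdot\bm\sigma\Psi_j$. Expression~(\ref{second}) is nonnegative for all $z$ if and only if this remainder is nonnegative for all $\bm h_j$.

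Different pairs $\pm\bm q$ decouple. We put $\bm h_j=\sqrt2\,{\rm Re}[(a,ib,\rho)e^{i\bm q\cdot\bm r_j}]$, so that $a$, $b$, and $\rho$ are the amplitude, phase, and density fields. Unprimed quantities are taken at $\bm k$ and primed ones at $\bm k+\bm q$. We define
\begin{equation}
S=\cE+\cE',\qquad \delta=\eta'-\eta,\qquad \alpha=\tfrac12(\theta+\theta'),\qquad \beta=\tfrac12(\theta'-\theta).
\end{equation}
The interband matrix elements of $\sigma_1,\sigma_2,\sigma_3$ are $\cos\alpha$, $-i\cos\beta$, $-\sin\alpha$. The energy per site is therefore the quadratic form of a real symmetric matrix $M(\bm q)$ in $h=(a,b,\rho)$:
\begin{equation}
M[h]=\frac{|h|^2}{g}-\Pi[h],\qquad
\Pi[h]=\frac12\sum_\pm\int_k\frac{(w_\pm\cdot h)^2}{\omega_\pm},
\label{M}
\end{equation}
\begin{equation}
w_\pm=(\cos\alpha,\pm\cos\beta,-\sin\alpha),\qquad \omega_\pm=S\pm\delta .
\end{equation}
Note that $|w_\pm|^2\le2$, $\omega_+=E_{\bm k+\bm q}+E_{-\bm k}$, and $\omega_-=E_{-\bm k-\bm q}+E_{\bm k}$. Reversing $\bm q$ is equivalent to reversing $b$.

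Replacing $\omega_\pm$ by $\omega_\pm\mp\omega$ gives the inverse GRPA propagator at frequency $\omega$. A zero of $\det M(\bm q)$ is thus a collective mode of zero energy, which is the criterion of Refs.~\cite{Yunomae,Ganesh}. We define $s_{\rm c}=mv_{\rm c}$ as the infimum of those $s<s_{\rm pb}$ for which some $M(\bm q)$ has a negative eigenvalue. If there are none, $s_{\rm c}=s_{\rm pb}$. This covers both Landau and dynamical instabilities.

Let $M_0$ and $\Pi_0$ be the forms obtained by setting $\delta=0$, and let $W=(4\cE\cE'S)^{-1}$. The gap equation gives $1/g=\int_kWS^2$. We also have
\begin{align*}
S^2-4\cE\cE'\cos^2\beta&=(\xi-\xi')^2, & S^2-4\cE\cE'\cos^2\alpha&=(\xi-\xi')^2+4\Delta^2,\\
S^2-4\cE\cE'\sin^2\alpha&=(\xi+\xi')^2, & 2\cE\cE'\sin\alpha\cos\alpha&=\Delta(\xi+\xi').
\end{align*}
Hence $M_0$ is a sum of squares, whose pair block has the familiar BCS form~\cite{Combescot}:
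\begin{equation}
M_0[h]=\int_kW\Big\{(\xi-\xi')^2(a^2+b^2)+[2\Delta a+(\xi+\xi')\rho]^2\Big\}.
\label{M0}
\end{equation}
With $X=a\cos\alpha-\rho\sin\alpha$ and $Y=b\cos\beta$, the rest of the form is
\begin{equation}
M[h]-M_0[h]=-\int_k\frac{(X^2+Y^2)\delta^2/S-2XY\delta}{S^2-\delta^2}.
\label{Mflow}
\end{equation}

\section{Results}
\label{results}

Let $\mu_0$ be the Fermi energy of the free gas at filling $n$, and $N_0$ its density of states per site and spin. We prove the following four statements.

(i) For $D=1$ and $D=2$, $v_{\rm c}<v_{\rm pb}$ for all $U<0$, $n$, and $\bm e$. For $D=3$ the same holds if $n=1$, if the gap does not close for $s<s_{\max}$, or if the flow is along an axis and $|\mu|<4J$ at $v_{\rm pb}$.

(ii) For $D=1$, $n\ne1$, and $U\to0$,
\begin{equation}
1-\frac{v_{\rm c}}{v_{\rm pb}}=\frac{9\,U^2}{128\,J^2\sin^2k_{\rm F}}\,[1+o(1)],\qquad k_{\rm F}=\frac{\pi n}{2}.
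\label{res1}
\end{equation}

(iii) Let $D=2$ and $n\neq1$, and exclude the single case of axial flow with $|\mu_0|=2J$. Let $\gamma_\nu=\cos k_\nu$ at a point of the Fermi curve that maximizes $\sum_\nu e_\nu|\sin k_\nu|$. Then
\begin{equation}
\lim_{U\to0}|U|\ln\Big(1-\frac{v_{\rm c}}{v_{\rm pb}}\Big)
=-\frac2{N_0}-8\pi J\sqrt{1-\frac{(\gamma_1-\gamma_2)^2}{1-\gamma_1\gamma_2}} .
\label{res2}
\end{equation}

(iv) Let $D=3$ and $n\ne1$. Suppose that the flow is not along an axis, or that $|\mu_0|>4J$. Then there is a $g_0(n,\bm e)>0$ such that $v_{\rm c}=v_{\rm pb}$ for all $|U|<g_0$.

\subsection{Instability at arbitrary coupling}

We first prove (i). The integrand of $\Pi_{bb}$ is nonnegative. By Fatou's lemma, it suffices to find a $\bm q$ with $\Pi_{bb}>1/g$ at $s=s_{\rm pb}$, since then $M_{bb}<0$ slightly below $s_{\rm pb}$.

Suppose that $E_{\bm k_0}=0$ at $s_{\rm pb}$. Take $\bm q=2\bm k_0$ and $\bm k=-\bm k_0+\bm p$. Because $E$ is smooth and nonnegative,
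\begin{equation}
\omega_+=E_{\bm k_0+\bm p}+E_{\bm k_0-\bm p}\le C|\bm p|^2 .
\end{equation}
Moreover $\cos\beta\to1$ as $\bm p\to0$, since $\theta_{\bm k}$ is even. Thus $\Pi_{bb}=\infty$ for $D\le2$.

Next let $D=3$, with flow along the first axis and $|\mu|<4$. Then $E_{\bm k}\ge\Delta-2\sin s$. Equality holds on the whole curve $k_1=-\pi/2$, $\zeta\equiv-2(\cos k_2+\cos k_3)-\mu=0$. Take $\bm q=(\pi,0,0)$ and $k_1=\pi/2+p$. When the gap closes, $\omega_+\le C(p^2+\zeta^2)$, and $\cos\beta\to1$ at $p=\zeta=0$. Near a regular point of the curve, $p$ and $\zeta$ serve as two of the three coordinates. Again $\Pi_{bb}=\infty$.

Suppose instead that $s_{\rm pb}=s_{\max}$, in any dimension, with $\phi_1=\pi/2$ there. For $\bm q\ne0$ along the first axis, $\xi'=\xi$ and $\beta=0$. Hence
\begin{equation}
\Pi_{bb}=\int_k\frac{S}{S^2-\delta^2}>\int_k\frac1S=\frac1g .
\end{equation}

Finally, at $n=1$ we have $\mu=0$, and $\bm q=(\pi,\dots,\pi)$ gives $\xi'=-\xi$ and $\alpha=\pi/2$. The same inequality then holds for $\Pi_{\rho\rho}$ at every $0<s<s_{\rm pb}$. This is the known result $v_{\rm c}=0$ at half filling~\cite{Burkov,Yunomae}, and it completes the proof of (i).

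For $n\ne1$, Eq.~(\ref{M0}) shows that $M(\bm q)$ is positive definite at $s=0$ for all $\bm q\neq0$. In each case above, $\det M(\bm q)$ therefore vanishes at some $0<s<s_{\rm pb}$. A collective mode reaches zero energy while the continuum is still gapped.

\subsection{Pair-breaking velocity at weak coupling}

From now on we fix $n\neq1$ and $\bm e$ and let $g\to0$. By particle-hole symmetry we take $n<1$, so that $-2D<\mu_0<0$. The letters $c$ and $C$ denote positive constants independent of $g$, $s$, $\bm k$, and $\bm q$. We write $f_1\asymp f_2$ if $cf_2\le f_1\le Cf_2$. Appendix~\ref{appA} shows that $\Delta\to0$ and $\mu\to\mu_0$ as $g,s\to0$, and that for small $t$
\begin{equation}
\vol\{|\xi|\le t\}\asymp t,\qquad \int_k\frac{\Delta}{\cE^2}\le C,\qquad
|\partial_s\Delta|+|\partial_s\mu|\le Cs .
\label{basic}
\end{equation}

Consider $s=O(\Delta)$. In this range $\Delta$ changes only by a factor $1+O(\Delta)$, and $|\eta|\le C\Delta$. In particular,
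\begin{equation}
S\le\omega_\pm+C\Delta .
\label{Somega}
\end{equation}
Let $u>0$ be the maximum of $2\sum_\nu e_\nu|\sin k_\nu|$ on the Fermi surface. Let $\bm k_0$ be a minimizer of $E_{\bm k}$, and mark quantities taken there by the subscript $0$ (except for $\mu_0$ and $N_0$).

Testing with points where $\xi=0$ gives $E_{\rm g}\le\Delta-us+o(\Delta)$. This forces $\xi_0=O(\Delta)$, so $\bm k_0$ approaches the Fermi surface and $\eta_0\ge-us-o(\Delta)$. Since also $\cE_0\ge\Delta$, we obtain
\begin{equation}
E_{\rm g}=\Delta-us+o(\Delta),\qquad s_{\rm pb}=\frac\Delta u[1+o(1)] .
\end{equation}

For $s\le s_{\rm pb}/2$ we have $E_{\rm g}\ge\Delta/3$, and Eq.~(\ref{Somega}) gives $\omega_\pm\ge cS$. In the rest of this subsection, $s_{\rm pb}/2\le s\le s_{\rm pb}$. The same inequalities then show that $\theta_0\to\pi/2$ and $-2\sum_\nu e_\nu\sin k_{0\nu}\to u$. The function $E_{\rm g}$ is Lipschitz. By Eq.~(\ref{basic}), its derivative is $\partial_sE_{\bm k}|_{\bm k_0}=-u+o(1)$ almost everywhere. Hence
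\begin{equation}
E_{\rm g}=\Delta\,(1-s/s_{\rm pb})[1+o(1)].
\label{Eg}
\end{equation}

The shape of $E_{\bm k}$ follows from an exact identity. For fixed $\cos k_\nu$, the energy is lowest for $\sin k_\nu\le0$. With this choice $\eta$ is a convex function of the variables $\cos k_\nu$, and $\xi$ is affine in them. Therefore $\bm k_0$ also minimizes the function obtained by replacing $\cE$ with its tangent, namely $\xi\cos\theta_0+\Delta\sin\theta_0+\eta$. This function is a sum of sinusoids. It follows that
\begin{equation}
E_{\bm k}-E_{\rm g}=\cE_{\bm k}[1-\cos(\theta_{\bm k}-\theta_0)]+2\sum_\nu R_\nu[1-\cos(k_\nu-k_{0\nu})],
\label{identity}
\end{equation}
where $R_\nu\ge0$ and
\begin{equation}
R_\nu\cos k_{0\nu}=\cos\theta_0\cos\phi_\nu,\qquad R_\nu\sin k_{0\nu}=-\sin\phi_\nu .
\label{R}
\end{equation}
If $E_{\bm k}-E_{\rm g}\le\lambda\le\Delta$, then $\cE_{\bm k}\le C\Delta$, and so $|\theta_{\bm k}-\theta_0|\asymp|\xi_{\bm k}-\xi_0|/\Delta$. Equation~(\ref{identity}) then yields
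\begin{equation}
|\xi_{\bm k}-\xi_0|\le C\sqrt{\lambda\Delta},\qquad R_\nu(k_\nu-k_{0\nu})^2\le C\lambda .
\label{local}
\end{equation}

We also need the size of $R_\nu$. Since $u>0$, there is an index, say $\nu=1$, with $e_1>0$ and $|\sin k_{01}|\ge c$. Thus $|\partial_1\xi(\bm k_0)|\ge c$. Equation~(\ref{R}) gives $R_1\asymp\Delta$, hence $|\cos\theta_0|\le C\Delta$ and $R_\nu\le C\Delta$ for all $\nu$. Conversely, $R_\nu\ge c\Delta$ whenever $e_\nu>0$. For axial flow with $|\mu_0|>2(D-1)$ we have $\cos k_{01}\ge c$, so the transverse $R_\nu=|\cos\theta_0|$ are also at least $c\Delta$. For $D\geq2$ we conclude that
\begin{equation}
R_1\asymp R_2\asymp\Delta\quad\text{unless the flow is axial and }|\mu_0|\le2(D-1),
\label{twoR}
\end{equation}
with a suitable labeling of the axes.

\subsection{Stability of long-wavelength modes}
\label{long}

We show that there is a $q_0>0$ such that $M(\bm q)\ge0$ for $|\bm q|\le q_0$, all small $g$, and all $s<s_{\rm pb}$. The constants in this subsection do not depend on $q_0$, and we take $g$ so small that $\Delta\le q_0$.

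We have $|\delta|\le C\Delta|\bm q|$, which is at most $S/2$ for small $q_0$. Equations~(\ref{Mflow}) and (\ref{basic}) give
\begin{equation}
|M[h]-M_0[h]|\le C|\bm q|^2|h|^2+C|\bm q||b|(|a|+|\rho|).
\end{equation}

Next we bound the entries of $M_0$. On the shell $|\xi|\le\Delta$, whose volume is of order $\Delta$, we have $W\ge c\Delta^{-1}(\Delta+|\xi'-\xi|)^{-2}$. Hence $(M_0)_{aa}\ge c$.

By the lattice symmetry, one can choose $D$ points of the Fermi surface with linearly independent normals. For every direction of $\bm q$, we have $|\xi'-\xi|\ge c|\bm q|$ near one of them, on a part of the shell of volume at least $c\Delta$. Hence
\begin{equation}
(M_0)_{bb}\ge\frac{c|\bm q|^2}{(\Delta+|\bm q|)^2}\ge\frac{c|\bm q|^2}{4q_0^2}.
\end{equation}
Where $|\xi|\ge Cq_0$, we have $W(\xi+\xi')^2\ge c/|\xi|$, so $(M_0)_{\rho\rho}\ge c\ln(1/q_0)$. Finally, $|(M_0)_{a\rho}|\le\int_k\Delta/(2\cE\cE')\le C$ by the Schwarz inequality.

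Absorbing the cross terms by Young's inequality, we find
\begin{equation}
M[h]\ge(c-Cq_0^2)a^2+(cq_0^{-2}-C)|\bm q|^2b^2+[c\ln(1/q_0)-C]\rho^2 .
\end{equation}
This is nonnegative for small $q_0$. We fix such a $q_0$ and consider only $|\bm q|\ge q_0$ below.

For these wave vectors, Appendix~\ref{appB} shows that for small $x$ and $t$
\begin{equation}
\vol\{|\xi-x|\le t,\ |\xi'-x|\le t\}\le
\begin{cases}Ct^{3/2},&D=2,\\ Ct^{3/2}\ln(1/t),&D=3.\end{cases}
\label{overlap}
\end{equation}
Consequently $\int_k1/S\le C$ for $D=2,3$. In these dimensions $\|\Pi\|\le C$ for $s\le s_{\rm pb}/2$, and the flow is stable there.

\subsection{Stability in 1D optical lattices}

Here $u=v_{\rm F}=2\sin k_{\rm F}$ and $k_0\to-k_{\rm F}$. Unless $q$ is close to $\pm2k_{\rm F}$, we have $S\ge c$ and $\|\Pi\|\le C$. The two exceptional points are distinct because $n\ne1$. By symmetry we take $q$ close to $-2k_{\rm F}$. Then $S\ge c$ outside a small fixed interval $\mathcal N$ around $k_{\rm F}$.

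We first estimate $\Pi_0$. On $\mathcal N$, $\xi$ increases and $\xi'$ decreases, with slopes bounded away from zero. They have the same sign only between their zeros, on an interval of some length $\ell$ where $S\ge c\ell$. Elsewhere on $\mathcal N$, $\cos\beta\le\Delta/\cE+\Delta/\cE'$. Thus $\int_k\cos\beta/S\le C$. Since $|\cos\alpha|\le\cos\beta$, we obtain
\begin{equation}
\Pi_0[h]=\rho^2\int_{\mathcal N}\frac1S+O(|h|^2),\qquad
\frac1S=\frac1{4\cE}+\frac1{4\cE'}-W(\cE-\cE')^2 .
\end{equation}
By the gap equation, each of the first two terms of $1/S$ contributes at most $1/(4g)$. Therefore
\begin{equation}
\Pi_0[h]\le\frac{\rho^2}{2g}+C|h|^2 .
\label{Pi01D}
\end{equation}
At $q=2k_0$ this is an equality up to $O(|h|^2)$. Indeed, with $k=-k_0+p$ we have $\cE\asymp\cE'\asymp\Delta+|p|$ and $|\cE-\cE'|\le C(\Delta+p^2)$, so the last term of $1/S$ has a bounded integral.

We now add the flow. Fix a small $\epsilon>0$. Where $\omega_\pm>\epsilon\Delta$, Eq.~(\ref{Somega}) gives $|1/\omega_\pm-1/S|\le C_\epsilon\Delta/S^2$, whose integral is bounded. The set $\omega_\pm\le\epsilon\Delta$ is empty for $s\le s_{\rm pb}/2$. It has volume $O(\Delta)$ in any case, so the term $1/S$ contributes $O(1)$ there.

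By Eq.~(\ref{local}), on the set $\omega_+\le\epsilon\Delta$ both $k+q$ and $-k$ lie within $C\sqrt\epsilon\,\Delta$ of $k_0$. The corresponding set for $\omega_-$ is empty, because $-q$ is far from $2k_0$. Write $k+q-k_0=\bar x+p$ and $-k-k_0=\bar x-p$, where $\bar x$ is fixed by $q$. For small $g$, Eq.~(\ref{identity}) gives
\begin{equation}
w_+=(0,1,-1)+O(\sqrt\epsilon),\qquad
\omega_+=2E_{\rm g}+[1+O(\sqrt\epsilon)]\frac{v_{\rm F}^2}{\Delta}(\bar x^2+p^2).
\end{equation}
The integral of $1/\omega_+$ over this set is therefore at most $(1+C\sqrt\epsilon)I$, where
\begin{equation}
I=\int_{-\infty}^\infty\frac{dp}{2\pi}\frac1{2E_{\rm g}+v_{\rm F}^2p^2/\Delta}=\sqrt{\frac{\Delta}{8v_{\rm F}^2E_{\rm g}}}.
\end{equation}
At $\bar x=0$ it is at least $(1-C\sqrt\epsilon)I-C_\epsilon$. Combining this with Eq.~(\ref{Pi01D}), we obtain
\begin{equation}
M[h]\ge\frac1g\Big(a^2+b^2+\frac{\rho^2}2\Big)-\frac I2(b-\rho)^2-(C\sqrt\epsilon\,I+C_\epsilon)|h|^2 .
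\end{equation}
At $q=2k_0$ the reverse inequality holds with the sign of the last term changed. For $s\le s_{\rm pb}/2$ the terms containing $I$ are absent, and $M>0$.

Now $(b-\rho)^2\le3(b^2+\rho^2/2)$, with equality for $\rho=-2b$. Fix $\epsilon'>0$, and choose first $\epsilon$ and then $g$ small. The flow is then stable for $gI\le2/3-\epsilon'$ and unstable for $gI\ge2/3+\epsilon'$. With Eq.~(\ref{Eg}), this gives $1-s_{\rm c}/s_{\rm pb}=[9g^2/(32v_{\rm F}^2)][1+o(1)]$, which is Eq.~(\ref{res1}).

\subsection{Stability in 2D optical lattices}

Let $s_{\rm pb}/2\le s<s_{\rm pb}$. We first assume that $R_1\asymp R_2\asymp\Delta$, so that $\bm k_0$ is unique by Eq.~(\ref{identity}). The Hessian of $E_{\bm k}$ at $\bm k_0$ is
\begin{equation}
A=\frac{\Delta^2}{\cE_0^3}\nabla\xi\,\nabla\xi^{T}+2\,{\rm diag}(R_1,R_2).
\end{equation}
The numbers $\cos k_{0\nu}$ tend to $\gamma_\nu$. These limits are unique, because $\sum_\nu e_\nu\sqrt{1-\gamma_\nu^2}$ is strictly concave on the line $\gamma_1+\gamma_2=-\mu_0/2$. We have
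\[
\det A=\frac8\Delta\,[R_1(1-\gamma_2^2)+R_2(1-\gamma_1^2)]+o(1).
\]
Equation~(\ref{R}) gives $R_1:R_2\to\gamma_2:\gamma_1$ and $2\sum_\nu R_\nu\sin^2k_{0\nu}=\Delta\,[s/s_{\rm pb}+o(1)]$. Hence
\begin{equation}
\det A=\frac{s}{s_{\rm pb}}\mathcal A+o(1),\qquad
\mathcal A=4\,\frac{\gamma_1(1-\gamma_1^2)+\gamma_2(1-\gamma_2^2)}{\gamma_2(1-\gamma_1^2)+\gamma_1(1-\gamma_2^2)}
=4\Big[1-\frac{(\gamma_1-\gamma_2)^2}{1-\gamma_1\gamma_2}\Big].
\label{detA}
\end{equation}
Here $\mathcal A>0$, since $R_1\asymp R_2\asymp\Delta$ and $|\sin k_{01}|\ge c$.

Let $V(\lambda)=\vol\{\omega_+-2E_{\rm g}\le\lambda\}$, so that
\begin{equation}
\int_k\frac1{\omega_+}=\int_0^\infty\frac{V(\lambda)\,d\lambda}{(2E_{\rm g}+\lambda)^2}.
\label{layer}
\end{equation}
For $\lambda\ge\Delta$, Eqs.~(\ref{Somega}) and (\ref{overlap}) give $V\le C\lambda^{3/2}$. For $\Delta^3\le\lambda\le\Delta$, Eqs.~(\ref{local}) and (\ref{overlap}) give $V\le C(\lambda\Delta)^{3/4}$. Each of these ranges contributes $O(1)$ to Eq.~(\ref{layer}).

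Only $\lambda\le\Delta^3$ remains. Put $\bm x=\bm k-\bm k_0$ and $Q=\bm x^TA\bm x/2$. Then $|\bm x|^2\le CQ/\Delta$ and $|\nabla\xi\cdot\bm x|\le C\sqrt{Q\Delta}$. Also, $\xi_{\bm k}-\xi_0=\nabla\xi\cdot\bm x+O(|\bm x|^2)$. Inserting this in Eq.~(\ref{identity}), we find for $Q\le C\Delta^3$
\begin{equation}
E_{\bm k}-E_{\rm g}=Q\big[1+O\big(\sqrt{Q/\Delta^3}\big)\big].
\label{quad}
\end{equation}
Conversely, Eq.~(\ref{local}) shows that $E_{\bm k}-E_{\rm g}\le\lambda\le\Delta^3$ implies $Q\le C\lambda$.

As in 1D, write $\bm k+\bm q-\bm k_0=\bar{\bm x}+\bm p$ and $-\bm k-\bm k_0=\bar{\bm x}-\bm p$. The two quadratic forms add up to $\bar{\bm x}^TA\bar{\bm x}+\bm p^TA\bm p$. The area of the resulting ellipse gives
\begin{equation}
V(\lambda)\le\frac{\lambda}{4\pi\sqrt{\det A}}\Big(1+C\sqrt{\lambda/\Delta^3}\Big),\qquad\lambda\le\Delta^3 .
\label{V}
\end{equation}
At $\bm q=2\bm k_0$ the reverse inequality holds with $C\to-C$. This range of $\lambda$ therefore contributes at most $\Lambda+C$ to Eq.~(\ref{layer}), and $\Lambda+O(1)$ at $\bm q=2\bm k_0$, where
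\begin{equation}
\Lambda=\frac{\ln(1+\Delta^3/E_{\rm g})}{4\pi\sqrt{\det A}} .
\end{equation}

The range is empty unless $\bm q=2\bm k_0+O(\Delta)$. For $\omega_-$ the condition is $-\bm q=2\bm k_0+O(\Delta)$. The two cannot hold together: both $\sin k_{01}$ and $\cos k_{01}$ stay away from zero, so $4k_{01}$ stays away from multiples of $2\pi$. (If $\gamma_1$ were zero, $R_1\asymp R_2$ would force $\gamma_2=0$ and hence $\mu_0=0$.) Since $|w_\pm|^2\le2$, we conclude that $\|\Pi(\bm q)\|\le\Lambda+C$.

At $\bm q=2\bm k_0$, take the unit vector $h=(\cos\theta_0,1,-\sin\theta_0)/\sqrt2$. Where $\omega_+-2E_{\rm g}=\lambda\le\Delta^3$, Eq.~(\ref{local}) gives $(w_+\cdot h)^2\ge2-C\sqrt{\lambda/\Delta}$. By Eq.~(\ref{V}) the correction has a bounded integral. Thus
\begin{equation}
\max_{|\bm q|\ge q_0}\|\Pi(\bm q)\|=\Lambda+O(1).
\label{norm2D}
\end{equation}

By Eq.~(\ref{twoR}), the only case left is flow along the first axis with $-2<\mu_0<0$. There are now two minima $\bm k_0^\pm=(-\pi/2,\pm\kappa)$, with $0<\kappa<\pi/2$ and $\xi_0=0$. Although $R_2=0$, Eq.~(\ref{local}) implies $|\cos k_2-\cos\kappa|\le C\sqrt{\lambda/\Delta}$. Hence Eqs.~(\ref{detA}) and (\ref{quad}) hold at each minimum, with $\gamma_1=0$ and $\mathcal A=4(1-\gamma_2^2)>0$.

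The range $\lambda\le\Delta^3$ now requires $\bm q$ close to $2\bm k_0^+$, $2\bm k_0^-$, or $(\pi,0)$. Near $(\pi,0)$, the quadratic form in $\bm p$ is the mean of the two Hessians. Its determinant is at least $c/\Delta^2$, because the two vectors $\nabla\xi(\bm k_0^\pm)$ are not parallel. There $\|\Pi\|\le C\Delta\Lambda+C$. Near $2\bm k_0^\pm$, both $\omega_+$ and $\omega_-$ become small. However, the corresponding vectors $w_\pm=(0,\pm1,-1)+O(\sqrt{\lambda/\Delta})$ are orthogonal to leading order, so $\Pi[h]\le\Lambda(b^2+\rho^2)+C|h|^2$. The lower bound is unchanged, and Eq.~(\ref{norm2D}) holds again.

The flow is thus stable for $\Lambda<1/g-C$ and unstable for $\Lambda>1/g+C$. The threshold has $E_{\rm g}\ll\Delta^3$, so $s/s_{\rm pb}\to1$ and $\det A\to\mathcal A$ there. Equation~(\ref{Eg}) gives
\begin{equation}
\ln\Big(1-\frac{s_{\rm c}}{s_{\rm pb}}\Big)=-2\ln\frac1\Delta-\frac{4\pi\sqrt{\mathcal A}+o(1)}{g}.
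\end{equation}
The gap equation gives $g\ln(1/\Delta)\to1/N_0$, and Eq.~(\ref{res2}) follows.

For flow in the $(\pi,\pi)$ direction, $\gamma_1=\gamma_2$. We also have $N_0=K/(2\pi^2J)$, where $K$ is the complete elliptic integral of the first kind with modulus $\sqrt{1-\mu_0^2/16J^2}$. The result then reads
\begin{equation}
1-\frac{v_{\rm c}}{v_{\rm pb}}=\Big(\frac\Delta J\Big)^{2+4K/\pi+o(1)} .
\end{equation}
The exponent exceeds four at every filling. A numerical calculation at weak coupling would see the two velocities as equal, although pair breaking never comes first.

\subsection{Stability in 3D optical lattices}

We finally prove (iv). By Sec.~\ref{long}, it suffices to bound $\Pi(\bm q)$ for $|\bm q|\ge q_0$ and $s_{\rm pb}/2\le s<s_{\rm pb}$. The hypothesis and Eq.~(\ref{twoR}) give $R_1\asymp R_2\asymp\Delta$.

Suppose that $E_{\bm k}\le r^2\Delta$ with $r\le1$. Equation~(\ref{local}) gives $|\xi_{\bm k}-\xi_0|\le Cr\Delta$ and $|k_\nu-k_{0\nu}|\le Cr$ for $\nu=1,2$. Together these imply $|\cos k_3-\cos k_{03}|\le Cr$, which confines $k_3$ to a set of length $C\sqrt r$. For small $r$ we also have $|\partial_1\xi|\ge c$. At fixed $k_2$ and $k_3$, this confines $k_1$ to an interval of length $Cr\Delta$. Therefore
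\begin{equation}
\vol\{E_{\bm k}\le r^2\Delta\}\le C\Delta\,r^{5/2}.
\end{equation}
When $r$ is not small, the same bound follows from Eq.~(\ref{basic}). Since $5/2>2$, we obtain $\int_{E_{\bm k}\le\Delta}1/E_{\bm k}\le C$, uniformly up to $s_{\rm pb}$.

Where $\omega_\pm\ge\Delta$, Eq.~(\ref{Somega}) gives $\omega_\pm\ge cS$. Where $\omega_\pm<\Delta$, we use $\omega_\pm\ge E_{\mp\bm k}$. Hence
\begin{equation}
\|\Pi(\bm q)\|\le\sum_\pm\int_k\frac1{\omega_\pm}\le C\int_k\frac1S+2\int_{E_{\bm k}\le\Delta}\frac1{E_{\bm k}}\le C .
\end{equation}
For $g<1/C$, the matrix $M(\bm q)$ is positive. This proves (iv).

Statement (iv) applies to the case studied in Ref.~\cite{Yunomae}, quarter filling with flow along $(\pi,\pi,\pi)$. It does not conflict with the values $mv_{\rm c}=0.597$ and $mv_{\rm pb}=0.628$ reported there for $U=-6J$. It shows that their ordering cannot continue to weak coupling.

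The flow direction matters. If $\mu_0\le-4J$, the Fermi sea lies in the region where all $\cos k_\nu>0$, and so $n<1/4$. At quarter filling and weak coupling, axial flow is therefore limited by the collective mode according to (i), while flow in any other direction is limited by pair breaking.

\section{Conclusion}
\label{conclusion}

We have determined which instability limits the superflow of the attractive Hubbard model in the GRPA. On the chain and the square lattice it is always the collective one. At weak coupling it precedes pair breaking by the amounts in Eqs.~(\ref{res1}) and (\ref{res2}). On the cubic lattice, away from half filling, pair breaking comes first at weak coupling. The exception is axial flow with $|\mu|<4J$, for which the quasiparticle gap closes on a curve.

The collective instability does not require charge-density-wave fluctuations, since away from half filling the proof of (i) uses only the pairing field. The density channel strengthens it. At weak coupling the soft mode mixes the two fields, with $|\rho|=2|b|$ in 1D and, for nonaxial flow, $|\rho|=|b|$ in 2D.

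All statements concern linear stability within the GRPA. They do not address phase slips, the global energy comparison of Ref.~\cite{Wei}, or the gapless states beyond $v_{\rm pb}$~\cite{Ganesh,Yamamura}. We have not computed $g_0$ or the width of the window for axial flow in 3D. For axial flow at exactly $|\mu_0|=2(D-1)J$, the weak-coupling width in 2D and the weak-coupling mechanism in 3D remain open.

\appendix

\section{Mean-field equations}
\label{appA}

Put $B_0=\int_k\Delta^2/\cE^3$ and $B_1=\int_k\Delta\xi/\cE^3$. For each $\Delta>0$, the number equation fixes $\mu$ uniquely, and $d\mu/d\Delta=-B_1/B_0$. Along this curve,
\begin{equation}
\frac{d}{d\Delta}\int_k\frac1{2\cE}=-\frac{B_0^2+B_1^2}{2\Delta B_0}<0 .
\end{equation}
The integral tends to zero as $\Delta\to\infty$. It diverges as $\Delta\to0$, because $\mu$ then approaches a level in the band. Equations~(\ref{gap}) thus have a unique solution, which is smooth in $s$ by the implicit function theorem. The gap equation gives $\Delta\le g/2$. The number equation then gives $\mu\to\mu_0$ as $g,s\to0$.

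Any regular patch of the Fermi surface gives $\vol\{|\xi|\le t\}\ge ct$. For $D\le2$ and $n\ne1$ the whole Fermi surface is regular, which gives the upper bound. For $D=3$, the Fourier transform of the density of states has modulus $\prod_\nu|J_0(2y\cos\phi_\nu)|$, where $J_0$ is the Bessel function. This is integrable in $y$, since $|J_0(r)|\le C(1+|r|)^{-1/2}$. The density of states is therefore bounded. In all cases, $\int_k\Delta/\cE^2\le C$ and $B_0\asymp1$.

Let $f_{\bm k}=2\sum_\nu e_\nu\sin\phi_\nu\cos k_\nu=O(s)$. Differentiating Eqs.~(\ref{gap}) with respect to $s$ gives
\begin{equation}
B_0\,\partial_s\Delta-B_1\,\partial_s\mu=-\int_k\frac{\Delta\xi f}{\cE^3},\qquad
B_1\,\partial_s\Delta+B_0\,\partial_s\mu=\int_k\frac{\Delta^2f}{\cE^3}.
\end{equation}
Both right-hand sides are $O(s)$. The inverse of the matrix on the left has norm at most $1/B_0$. This proves Eq.~(\ref{basic}).

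\section{Overlap of shifted Fermi surfaces}
\label{appB}

We prove Eq.~(\ref{overlap}) for $|\bm q|\ge q_0$ and $\mu_0<0$.

For $D=2$, the Fermi curve is closed. Its curvature is a positive multiple of $(\cos k_1+\cos k_2)(1-\cos k_1\cos k_2)>0$, so it is strictly convex. Regard $F=\xi_{\bm k+\bm q}$ as a function of arclength on the level curve of $\xi$ through $\bm k$.

Suppose that $\bm k$ and $\bm k+\bm q$ both lie on the Fermi curve and that $F'=0$. The tangents at these two distinct points are parallel, so the normals are opposite. Then $F''$ equals $|\nabla\xi_{\bm k+\bm q}|$ times the sum of the two curvatures, which is positive. By compactness, $|F'|+|F''|\ge c$ whenever both points are near the Fermi curve, uniformly for small $g$ and $s$.

Each nearby level curve can therefore be covered by a bounded number of arcs, on each of which $|F-x|>t$, or $|F'|\ge c$, or $|F''|\ge c$. The set $|F-x|\le t$ thus has length at most $C\sqrt t$. Integrating over the levels $|\xi-x|\le t$ gives $Ct^{3/2}$.

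For $D=3$, put $\bm p=\bm k+\bm q/2$ and
\begin{align}
Z_1&=\tfrac12(\xi+\xi')=-2\sum_\nu\cos\phi_\nu\cos(q_\nu/2)\cos p_\nu-\mu,\\
Z_2&=\tfrac12(\xi'-\xi)=2\sum_\nu\cos\phi_\nu\sin(q_\nu/2)\sin p_\nu .
\end{align}
We must bound the volume of the set $|Z_1-x|\le t$, $|Z_2|\le t$. If $\sum_\nu|\cos(q_\nu/2)|\le|\mu_0|/4$, then $|Z_1|\ge|\mu_0|/3$, and the set is empty for small $x$ and $t$.

Otherwise we use Esseen's inequality~\cite{Esseen}. For a random vector $\bm Z$ in the plane, the probability of any square of side $2t$ is at most $Ct^2\int_{|\bm y|\le1/t}|\langle e^{i\bm y\cdot\bm Z}\rangle|\,d^2y$. In our case,
\begin{equation}
|\langle e^{i\bm y\cdot\bm Z}\rangle|=\prod_\nu|J_0(2r_\nu\cos\phi_\nu)|,\qquad
r_\nu^2=y_1^2\cos^2\frac{q_\nu}2+y_2^2\sin^2\frac{q_\nu}2 .
\end{equation}
Let $y_<$ and $y_>$ be the smaller and the larger of $|y_1|$ and $|y_2|$. Every $r_\nu$ is at least $y_<$. Some $|\cos(q_\nu/2)|$ and some $|\sin(q_\nu/2)|$ are bounded below, so the largest $r_\nu$ is at least $cy_>$. The product is therefore at most $Cy_>^{-1/2}(1+y_<)^{-1}$. Its integral is at most $Ct^{-1/2}\ln(1/t)$, which proves Eq.~(\ref{overlap}).

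\begin{thebibliography}{99}

\bibitem{Miller}
D. E. Miller, J. K. Chin, C. A. Stan, Y. Liu, W. Setiawan, C. Sanner, and W. Ketterle, Phys. Rev. Lett. \textbf{99}, 070402 (2007).

\bibitem{Combescot}
R. Combescot, M. Yu. Kagan, and S. Stringari, Phys. Rev. A \textbf{74}, 042717 (2006).

\bibitem{Yamamura}
H. Yamamura and D. Yamamoto, arXiv:1403.5621.

\bibitem{Yunomae}
Y. Yunomae, D. Yamamoto, I. Danshita, N. Yokoshi, and S. Tsuchiya, arXiv:0904.3179.

\bibitem{Cote}
R. C\^ot\'e and A. Griffin, Phys. Rev. B \textbf{48}, 10404 (1993).

\bibitem{Ganesh}
R. Ganesh, A. Paramekanti, and A. A. Burkov, Phys. Rev. A \textbf{80}, 043612 (2009).

\bibitem{Burkov}
A. A. Burkov and A. Paramekanti, Phys. Rev. Lett. \textbf{100}, 255301 (2008).

\bibitem{VanLoon}
S. Van Loon and C. A. R. S\'a de Melo, arXiv:2112.09232.

\bibitem{Simon}
B. Simon, Ann. Phys. (N.Y.) \textbf{97}, 279 (1976).

\bibitem{Thouless}
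D. J. Thouless, Nucl. Phys. \textbf{21}, 225 (1960).

\bibitem{Wei}
T.-C. Wei and P. M. Goldbart, arXiv:0904.2409.

\bibitem{Esseen}
C. G. Esseen, Z. Wahrscheinlichkeitstheorie verw. Geb. \textbf{9}, 290 (1968).

\end{thebibliography}

\end{document}
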